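\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}

\begin{document}

\title[The spectral shift function and Sobolev norms]{The spectral shift function does not control the potential in dimensions five and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for $d\geq5$ the regularized spectral shift function of the operator $-\Delta+v$ in $L_2(\R^d)$ determines neither the Sobolev class of the potential nor a bound on its Sobolev norm. The reason is that the function replacing $k^2\ln|D|$ in the multi-dimensional trace identities can be prescribed arbitrarily at high energies.
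\end{abstract}
\maketitle

\section{Introduction}

The spectral shift function (SSF) $\xi(\lambda)$ of the operators $H_0=-\Delta$ and $H=-\Delta+v(x)$ in $L_2(\R^d)$ is defined by M.~G.~Kre\u{\i}n's formula \cite{Kr}
\[
\tr\bigl(f(H)-f(H_0)\bigr)=\int\xi(\lambda)f'(\lambda)\,d\lambda .
\]
Its behavior as $\lambda\to\infty$ leads to trace identities, which express integrals of polynomials in $v$ and its derivatives through spectral data. For $d=1$ they go back to \cite{BF,ZF}. If there are no eigenvalues, one of them reads
\begin{equation}\label{eq:1d}
\int_{\R}v^2\,dx=\frac{16}{\pi}\int_0^\infty k^2\ln|D(k^2+i0)|\,dk ,
\end{equation}
where $D$ is the perturbation determinant. The integrand on the right is non-negative, and its higher moments bound all Sobolev norms of $v$. D.~R.~Yafaev \cite{Ya} gave an account of the high-energy expansion of the SSF and of trace identities in every dimension, and of the regularized SSF for perturbations outside the trace class. It is natural to ask whether, for $d>1$, these data still control the potential.

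For $d\leq3$ they do. J.~Br\"uning \cite{Br} deduced from the heat invariants that isospectral sets of potentials on a closed manifold of such dimension are compact. His estimates remain true in $\R^d$; see \cite{HW,Ch,Sm2} for applications to potentials with the same resonances. In higher dimensions these authors impose additional hypotheses. H.~Donnelly \cite{Do} proved compactness under an a priori bound in $H^s$, $s>d/2-2$, and supported this exponent by an example with singular potentials. The same hypothesis appears in \cite{Ch}. H.~Smith and M.~Zworski \cite{SZ} (see also \cite{Sm1}) showed in all dimensions that the heat trace determines the Sobolev class of a compactly supported potential, provided it is known to be bounded.

We prove that for every $d\geq5$ the SSF alone gives no such control. First, a potential belonging to all Sobolev spaces can have exactly the same regularized SSF as a smooth potential which is not in $H^\sigma$. Second, there is a sequence of bounded smooth potentials with one and the same regularized SSF whose $H^\sigma$-norms are finite and tend to infinity. Here $\sigma>0$ can be arbitrarily small, and $\sigma=1$ is allowed for $d\geq7$. If $d\equiv1,2\pmod4$, it can be arbitrarily close to Donnelly's exponent $d/2-2$. Third, the analogue of the integrand in \eqref{eq:1d} can be any continuous function of order $O(k^{-1-\varepsilon})$, of any sign, outside a neighborhood of $k=0$.

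Let us also say what is not proved. Our potentials are square integrable but not compactly supported, and in the first result one of them is unbounded. The original question of compactness in $C^\infty$, on a closed manifold or for potentials supported in a fixed ball, is not settled here. Neither is the case $d=4$ covered.

The results are stated in Section~2. In Section~3 we construct the analogue $\mu_v(k)$ of the integrand in \eqref{eq:1d} and show that it is additive for potentials lying far apart. The key observation is made in Section~4: moments of $\mu_v$ can be negative although $H\geq0$. In Section~5 we show that an arbitrary positive function can be added to $\mu_v$ exactly. Finally, in Section~6 we superpose infinitely many dilations of a potential with a negative moment. The use of the quadratic term of the heat trace as a measure of regularity is taken from \cite{Br,SZ}, and the formulas for the heat invariants are taken from \cite{Ya}.

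\section{The regularized SSF. Main results}

{\bf 1.} From now on $d\geq5$ and all potentials are real. The Fourier transform is unitary, $\la x\ra=(1+|x|^2)^{1/2}$ and $\|v\|_{H^s}=\|\la\xi\ra^s\hat v\|_{L_2}$. Put
\[
\beta(v)=\sup\Bigl\{\int|v||f|^2dx:\ f\in C_0^\infty(\R^d),\ \int|\nabla f|^2dx=1\Bigr\}.
\]
Let $\mathcal V$ be the set of all $v\in C^\infty\cap L_2$ with $\beta(v)<1$. For such $v$ the form sum $H=H_0+v$ is non-negative. The subset of $\mathcal V$ where $\hat v\in C_0^\infty$ is denoted by $\mathcal P$.

Let $\omega(s)$, $0\leq s\leq1$, be the Brownian bridge in $\R^d$ with covariance $2(\min(s,s')-ss')I$. With $\Phi(X)=e^{-X}-1+X\geq0$, set
\begin{equation}\label{eq:FK}
\Theta_v(t)=t^{-2}\int_{\R^d}\mathbb E\,\Phi(X_v)\,dx,\qquad
X_v=t\int_0^1v\bigl(x+\sqrt t\,\omega(s)\bigr)ds .
\end{equation}
By the Feynman--Kac formula, $(4\pi t)^{-d/2}t^2\Theta_v(t)$ is the integral over the diagonal of the heat kernel of $H$, with its terms of orders zero and one in $v$ removed. For $v$ in the Schwartz class,
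\begin{equation}\label{eq:heat}
\Theta_v(t)=(4\pi t)^{d/2}t^{-2}\tr\bigl(e^{-tH}-e^{-tH_0}+tve^{-tH_0}\bigr).
\end{equation}
The regularized SSF $\xi_2$ (cf.\ \cite{Ko,Ya}) is defined by
\[
(4\pi t)^{-d/2}t^2\Theta_v(t)=-t\int_0^\infty\xi_2(\lambda)e^{-t\lambda}d\lambda .
\]
For $v\in\mathcal P$ it is the usual SSF minus its leading term $(4\pi)^{-d/2}\Gamma(d/2)^{-1}\lambda^{d/2-1}\int v\,dx$. Potentials with the same $\xi_2$ will be called \emph{isophasal}.

We say that $v$ has \emph{density} $\mu_v\in L_1(\R_+)$ if
\begin{equation}\label{eq:mu}
\Theta_v(t)=\int_0^\infty\phi(tk^2)\mu_v(k)\,dk,\qquad \phi(y)=\int_0^1e^{-y(1-u^2)}du,
\end{equation}
for all $t>0$. The density is unique, because
\begin{equation}\label{eq:St}
\sqrt{-z}\int_0^\infty t^{1/2}e^{zt}\phi(tk^2)\,dt=\frac{\Gamma(3/2)}{k^2-z},\qquad z<0 .
\end{equation}
It determines the SSF by the formula
\begin{equation}\label{eq:xi}
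\xi_2(\lambda)=-\frac{(4\pi)^{-d/2}}{\Gamma(d/2-1)}\int_0^\infty\!\!\int_0^1\bigl(\lambda-k^2(1-u^2)\bigr)_+^{d/2-2}\mu_v(k)\,du\,dk .
\end{equation}

We shall see that every $v\in\mathcal P$ has a density. For $d=2m+1$ it is a constant multiple of $k^2\Re\tr(R^m-R_0^m)(k^2+i0)$, where $R$ and $R_0$ are the resolvents. (For $d=1$ the same definition gives $8\pi^{-1}k^2\ln|D|$.) Comparing \eqref{eq:mu} with the expansion $\Theta_v(t)\sim\sum_{n\geq0}\mathbf g_{n+2}t^n$ in the heat invariants, we get the trace identities
\begin{equation}\label{eq:TI}
c_n\int_0^\infty k^{2n}\mu_v(k)\,dk=(-1)^nn!\,\mathbf g_{n+2},\qquad c_\sigma=\int_0^1(1-u^2)^\sigma du .
\end{equation}
The formulas of \cite[Section~4]{Ya} give, after integration by parts, $\mathbf g_2=\frac12\int v^2dx$ and
\begin{equation}\label{eq:g}
\mathbf g_3=-\frac16\int\Bigl(v^3+\frac12|\nabla v|^2\Bigr)dx,\qquad
\mathbf g_4=\frac1{24}\int\Bigl(v^4-v^2\Delta v+\frac15(\Delta v)^2\Bigr)dx .
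\end{equation}

\medskip

{\bf 2.} A number $\sigma$ is called \emph{admissible} if $0<\sigma<d/2-2$ and either $\sigma\in(2j,2j+1)$ for an integer $j\geq0$, or $\sigma\in\{1,2\}$. Thus all $\sigma\in(0,1/2)$ are admissible for every $d\geq5$.

\begin{theorem}\label{A}
Let $\sigma$ be admissible. There exist isophasal potentials $v_0,v\in\mathcal V$ such that $v_0\in H^s$ for all $s$, whereas $v\in H^s$ only for $s<\sigma$. Their common density is $Be^{-k/2}$ with some $B>0$.
\end{theorem}

By \eqref{eq:xi}, the SSF of $v$ has a complete asymptotic expansion as $\lambda\to\infty$, just as for a Schwartz potential. The potential $v$ is unbounded. In the next result all potentials are bounded.

\begin{theorem}\label{B}
Let $\sigma$ be admissible.

{\rm(a)} There exist mutually isophasal potentials $v_j\in\mathcal V\cap H^\sigma$, $j=1,2,\ldots$, each tending to zero at infinity together with all its derivatives, such that $\|v_j\|_{H^\sigma}\to\infty$.

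{\rm(b)} There exist Schwartz potentials $u_j\in\mathcal P$ such that
\[
\int_0^\infty\la k\ra^{2\sigma}|\mu_{u_j}(k)|\,dk\to0,\qquad \|u_j\|_{H^\sigma}\to\infty .
\]
\end{theorem}

Finally, in contrast with the inequality $\ln|D|\geq0$ for $d=1$, the density is free at high energies.

\begin{theorem}\label{C}
Let $k_0>0$, and let $f$ be a real continuous function on $[k_0,\infty)$ such that $f(k)=O(k^{-1-\varepsilon})$ for some $\varepsilon>0$. Then there is $v\in\mathcal V$ whose density equals $f$ on $[k_0,\infty)$.
\end{theorem}

\section{Properties of the density}

{\bf 1.} Put $\|\mu\|_*=\sup_{k>0}e^k|\mu(k)|$ and
\begin{equation}\label{eq:quad}
\mu_u^{(2)}(k)=(2k)^{d-1}\int_{\mathbb S^{d-1}}|\hat u(2k\eta)|^2d\eta,\quad\text{so that}\quad
2\int_0^\infty\la2k\ra^{2s}\mu_u^{(2)}dk=\|u\|_{H^s}^2 .
\end{equation}
The aim of this section is the following result.

\begin{theorem}\label{dens}
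Let $v,u\in\mathcal P$ and $u_a(x)=u(x-a)$.

{\rm(a)} The density $\mu_v$ exists, is continuous on $(0,\infty)$, and $\|\mu_v\|_*<\infty$.

{\rm(b)} $\|\varepsilon^{-2}\mu_{\varepsilon u}-\mu_u^{(2)}\|_*\to0$ as $\varepsilon\to0$.

{\rm(c)} As $|a|\to\infty$, we have $\limsup\beta(v+u_a)\leq\max\{\beta(v),\beta(u)\}$ and
\[
\|\mu_{v+u_a}-\mu_v-\mu_u\|_*\to0 .
\]
\end{theorem}

Let $\hat v$ be supported in the ball $|\xi|\leq\ell$. Expanding $\Phi$ in \eqref{eq:FK} into its power series, we find that
\begin{equation}\label{eq:Dy}
\Theta_v(t)=\sum_{n\geq2}t^{n-2}\int_{[0,n^2\ell^2]}e^{-tq}\,d\varpi_n(q).
\end{equation}
Here $\varpi_n$ is the image of the measure
\[
(-1)^nn!^{-1}(2\pi)^{d-nd/2}\,\hat v(\xi_1)\cdots\hat v(\xi_n)\,d\xi_1\cdots d\xi_{n-1}\,ds_1\cdots ds_n,
\]
where $\xi_1+\cdots+\xi_n=0$ and $s_i\in[0,1]$, under the map $q=\frac12\mathbb E\bigl(\sum\xi_i\cdot\omega(s_i)\bigr)^2$. Note that $q\leq n^2\ell^2$. The measure $\varpi_n$ is real, is homogeneous of degree $n$ in $v$, and has total variation at most $C^n/n!$. The term $n=2$ equals $\int\phi(tk^2)\mu_v^{(2)}(k)\,dk$.

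\medskip

{\bf 2.} Set $m=[d/2]$ and $\theta=m+1-d/2$, so that $\theta=1/2$ for odd $d$ and $\theta=1$ for even $d$. Let $G=\la x\ra^{-N}$ with a large fixed $N$, and let $G_a=\la x-a\ra^{-N}$. We write $z=k^2$, $\Im k\geq0$, and denote the Schatten classes by $\mathfrak S_p$.

\begin{lemma}\label{free}
Let $0\leq j\leq m$ and $p_j=(m+1)/(j+1)$. The function $G\,\partial_z^jR_0(z)\,G_a$ is continuous in $\mathfrak S_{p_j}$ for $k\neq0$, and for $j=0$ also at $k=0$. It satisfies
\begin{equation}\label{eq:Sp}
\|G\,\partial_z^jR_0(z)\,G_a\|_{\mathfrak S_{p_j}}\leq C(1+|k|^{-e_j})\la k\ra^C\la a\ra^{j-(d-1)/2}.
\end{equation}
Here $e_m=2\theta$, $e_{m-1}=1/2$ if $d$ is even, and $e_j=0$ in all other cases. Moreover, uniformly in $a$,
\begin{equation}\label{eq:KRS}
\|GR_0(z)G_a\|\leq C\la k\ra^{-2/(d+1)} .
\end{equation}
\end{lemma}

\begin{proof}
The kernel of $\partial_z^jR_0(z)$ is a constant multiple of $(k/r)^\nu H_\nu^{(1)}(kr)$, where $r=|x-y|$ and $\nu=d/2-1-j$. By the standard bounds on Hankel functions it does not exceed $C(1+|k|^{-e_j})\la k\ra^C$ times $r^{j-(d-1)/2}$ for $r\geq1$, and times $r^{2-d}$ for $r\leq1$.

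Split the symbol $(|\xi|^2-z)^{-j-1}$ by a smooth cut-off at $|\xi|\approx2\la k\ra$. The kernel of the low-frequency part is a mollification of the above kernel. Hence each of its derivatives is bounded by $C(1+|k|^{-e_j})\la k\ra^C\la x-y\ra^{j-(d-1)/2}$. Since $N$ is large, after multiplication by $G(x)G_a(y)$ this part satisfies \eqref{eq:Sp} even in the trace norm.

The high-frequency part is a symbol of order $-2j-2$, uniformly in $k$. We use that $\la x\ra^{-N/2}(H_0+1)^{-j-1}\in\mathfrak S_p$ if $p\geq1$ and $(2j+2)p>d$ (see \cite[Chapter~4]{Si}). This applies to $p=p_j$, since $2m+2>d$. Write $a=x-(x-y)-(y-a)$, and observe that multiplication of the kernel by $x-y$ differentiates the symbol. It follows that this part is $O(\la a\ra^{-d})$ in $\mathfrak S_{p_j}$. Continuity in $k$ follows from the same bounds by dominated convergence.

For $|k|\leq1$, estimate \eqref{eq:KRS} is contained in \eqref{eq:Sp}. For $|k|\geq1$ it follows from H\"older's inequality and the bound $\|R_0(z)\|_{L_p\to L_{p'}}\leq C|z|^{-1/(d+1)}$, $p=2(d+1)/(d+3)$, of \cite{KRS}.
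\end{proof}

{\bf 3.} Let us prove assertions (a) and (b). Put $K(z)=GR_0(z)G^{-1}v$. The operator $I+K(z)$ is invertible in the whole closed half-plane $\Im k\geq0$. For $\Im k>0$ this is true because $H\geq0$. For real $k\neq0$ it follows from the limiting absorption principle and the absence of positive eigenvalues (see \cite{RS}). For $k=0$ it follows from $\beta(v)<1$. Set $Q=(I+K)^{-1}$.

For large negative $z$, let $F(z)=\int_0^\infty t^\theta e^{zt}\Theta_v(t)\,dt$. By \eqref{eq:heat}, this is the function $(4\pi)^{d/2}(m-1)!\tr(R^m-R_0^m)$ with its term linear in $v$ removed. The resolvent identity and the cyclicity of the trace give
\begin{equation}\label{eq:F}
F(z)=(4\pi)^{d/2}\tr\partial_z^{m-1}\bigl((I-Q)K'\bigr).
\end{equation}
The operator under the trace is $(I-Q)K^{(m)}$ plus a linear combination of products
\begin{equation}\label{eq:prod}
QK^{(j_1)}\cdots QK^{(j_l)},\qquad l\geq2,\quad j_i\geq1,\quad j_1+\cdots+j_l=m .
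\end{equation}
All of them are of trace class by Lemma~\ref{free}, since $\sum1/p_{j_i}=(m+l)/(m+1)\geq1$. Therefore $g(z)=(-z)^\theta F(z)$ is analytic in $\mathbb C\setminus[0,\infty)$ and real for $z<0$. It is continuous up to the cut for $z\neq0$ and bounded near $z=0$.

If $|k|$ is large, or if $v$ is multiplied by a small constant, then $g=\sum_{n\geq2}g_n$, where
\[
g_n(z)=(4\pi)^{d/2}(-z)^\theta(-1)^nn^{-1}\tr\partial_z^m(K^n).
\]
The derivative consists of $n^m$ products, in each of which at most $m$ factors are differentiated. We apply \eqref{eq:Sp} to these factors and \eqref{eq:KRS} to the others. This yields
\begin{equation}\label{eq:gn}
|g_n(z)|\leq\la k\ra^C\bigl(C\la k\ra^{-2/(d+1)}\bigr)^n
\end{equation}
with $C$ independent of $n$. On the other hand, comparing terms of the same degree in $v$ with \eqref{eq:Dy}, we see that
\[
g_n(z)=\Gamma(n-1+\theta)(-z)^{1-n}\int(1-q/z)^{1-n-\theta}d\varpi_n(q),\qquad |z|>n^2\ell^2 .
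\]
Thus $g_n(z)=O(|z|^{-1})$ at infinity, and
\begin{equation}\label{eq:supp}
\Im g_n(k^2+i0)=0\quad\text{for}\quad k>n\ell .
\end{equation}
Together with \eqref{eq:gn} this shows that $g(z)=O(|z|^{-1})$ and $\Im g(k^2+i0)=O(e^{-2k})$. Cauchy's formula now gives
\[
g(z)=\Gamma(1+\theta)\int_0^\infty\frac{\tilde\mu(k)\,dk}{k^2-z},\qquad
\tilde\mu(k)=\frac{2k\Im g(k^2+i0)}{\pi\,\Gamma(1+\theta)} .
\]

For odd $d$, relation \eqref{eq:St} and the uniqueness of the Laplace transform show that \eqref{eq:mu} holds with $\mu_v=\tilde\mu$. For even $d$ we obtain in the same way $\Theta_v(t)=\int\phi_1(tk^2)\tilde\mu(k)\,dk$, where $\phi_1(y)=(1-e^{-y})/y$. Comparison of Taylor coefficients gives
\[
\phi_1(y)=\frac4\pi\int_0^1\phi(ys^2)\frac{s^2ds}{\sqrt{1-s^2}},\quad\text{whence}\quad
\mu_v(k)=\frac4\pi\int_0^1\tilde\mu(k/s)\frac{s\,ds}{\sqrt{1-s^2}} .
\]
In both cases $\mu_v$ is obtained from $\tilde\mu$ by a linear map which is bounded in the norm $\|\cdot\|_*$. This proves (a). By \eqref{eq:gn} and \eqref{eq:supp}, the contribution of $g_n$ to the density has $\|\cdot\|_*$-norm at most $C^n$. Summing over $n\geq3$ for the potential $\varepsilon u$, we obtain (b).

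\medskip

{\bf 4.} Let us prove (c). We have $\beta(v)=\|B_v\|$, where $B_v=H_0^{-1/2}|v|H_0^{-1/2}$ is compact. Moreover, $B_{v+u_a}\leq B_v+T_aB_uT_a^*$, where $T_a$ is the translation. Since $T_a\to0$ weakly, $\|B_v^{1/2}T_aB_u^{1/2}\|\to0$, which gives the assertion about $\beta$.

Formula \eqref{eq:F} holds for $v+u_a$ with the block operator
\[
K_a=\begin{pmatrix}G\\ G_a\end{pmatrix}R_0\begin{pmatrix}G^{-1}v& G_a^{-1}u_a\end{pmatrix}.
\]
Its diagonal part $K_\circ$ produces the function $g_v+g_u$. Put $Q_a=(I+K_a)^{-1}$ and $Q_\circ=(I+K_\circ)^{-1}$.

Consider first large $k$. The difference between the $n$-th Born terms for $K_a$ and for $K_\circ$ is a sum of at most $2^nn^m$ traces of products of blocks. Each product contains at least two off-diagonal blocks. Apply \eqref{eq:Sp} to all differentiated factors and to two off-diagonal ones, and \eqref{eq:KRS} to the remaining factors. We obtain bound \eqref{eq:gn} with the additional factor $\la a\ra^{m-d+1}$. Since $\ell$ does not depend on $a$, relation \eqref{eq:supp} shows that
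\[
|\Im(g_{v+u_a}-g_v-g_u)(k^2+i0)|\leq C\la a\ra^{m-d+1}e^{-2k},\qquad k\geq k_1,
\]
with $k_1$ independent of $a$.

For $0<k\leq k_1$ we have $\|Q_a-Q_\circ\|=O(|a|^{-(d-1)/2})$. The off-diagonal blocks of $K_a^{(j)}$, $j<m$, carry a factor $O(|a|^{-1/2})$ in \eqref{eq:Sp}. Hence the contributions of the products \eqref{eq:prod} to $g_{v+u_a}-g_v-g_u$ tend to zero uniformly in $k$. For the remaining term we write
\[
\tr(I-Q_a)K_a^{(m)}=\tr(I-Q_\circ)K_\circ^{(m)}+\tr(Q_\circ-Q_a)K_a^{(m)} .
\]
The last trace is $O(k^{-2\theta}|a|^{m-d+1})$. As $m<d-1$, the proof of Theorem~\ref{dens} is complete.

\section{Negative moments}

For a weak potential, the moment $\int k^{2\sigma}\mu_v\,dk$ is close to a positive multiple of $\||\xi|^\sigma\hat v\|^2_{L_2}$. For stronger potentials it can change sign before any eigenvalue appears.

\begin{theorem}\label{neg}
For every admissible $\sigma$ there is $W\in\mathcal P$ such that
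\begin{equation}\label{eq:neg}
\int_0^\infty k^{2\sigma}\mu_W(k)\,dk<0 .
\end{equation}
\end{theorem}

{\bf 1.} Suppose first that $n<\sigma<n+1$ with $n$ even. Choose $w\geq0$ such that $\hat w\in C_0^\infty$ and $\beta(w)=1$. The compact operator $w^{1/2}H_0^{-1}w^{1/2}$ has an eigenvector $f$ with eigenvalue $1$. Since $w^{1/2}f\in L_1\cap L_2$ and $d\geq5$, the function $\psi=H_0^{-1}w^{1/2}f$ belongs to $H^2$. It satisfies $H\psi=0$ for $H=H_0-w$, and we normalize it in $L_2$.

The kernels $p$ and $p_0$ of $e^{-tH}$ and $e^{-tH_0}$ obey $p\geq p_0\geq0$. Therefore
\begin{align*}
\tr(e^{-2tH}-e^{-2tH_0})&=\iint(p^2-p_0^2)\,dx\,dy\geq\iint(p-p_0)^2dx\,dy\\
&\geq\bigl(1-(e^{-tH_0}\psi,\psi)\bigr)^2,
\end{align*}
and the right-hand side tends to $1$ as $t\to\infty$. The last term under the trace in \eqref{eq:heat} contributes $O(t^{1-d/2})$. Hence $\Theta_{-w}(t)\geq ct^{d/2-2}$ for large $t$, with $c>0$. Since $\sigma<d/2-2$, the monotone convergence theorem applied to \eqref{eq:FK} shows that
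\begin{equation}\label{eq:div}
\int_1^\infty t^{-\sigma-1}\Theta_{-\gamma w}(t)\,dt\to+\infty\quad\text{as}\quad\gamma\uparrow1 .
\end{equation}

For $0<\gamma<1$ the potential $W=-\gamma w$ belongs to $\mathcal P$. Let $P_n$ be the Taylor polynomial of $\Theta_W$ of degree $n$ at $t=0$. It follows from \eqref{eq:mu} and the standard integral for $\Gamma(-\sigma)$ that
\begin{equation}\label{eq:Mel}
\int_0^\infty t^{-\sigma-1}\bigl(\Theta_W(t)-P_n(t)\bigr)dt=\Gamma(-\sigma)\,c_\sigma\int_0^\infty k^{2\sigma}\mu_W(k)\,dk .
\end{equation}
By \eqref{eq:Dy}, the derivatives of $\Theta_W$ on $[0,1]$ are bounded uniformly in $\gamma$. So the integral over $(0,1)$, as well as the integral of $t^{-\sigma-1}P_n$ over $(1,\infty)$, stays bounded. In view of \eqref{eq:div}, the left-hand side of \eqref{eq:Mel} is positive for $\gamma$ close to $1$. Since $n$ is even, $\Gamma(-\sigma)<0$, and \eqref{eq:neg} follows.

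\medskip

{\bf 2.} Now let $\sigma=1$ or $\sigma=2$, so that $d\geq7$. By \eqref{eq:TI}, it suffices to find $W\in\mathcal P$ with $\mathbf g_3>0$ and $\mathbf g_4<0$.

The function $w(x')=24(1+|x'|^2)^{-2}$ on $\R^6$ solves $-\Delta w=w^2$. Being positive, it satisfies $\int w|f|^2dx'\leq\int|\nabla f|^2dx'$. For the potential $-\gamma w$, the two integrals in \eqref{eq:g}, taken over $\R^6$, equal
\[
\gamma^2\Bigl(\frac12-\gamma\Bigr)\int w^3dx'\qquad\text{and}\qquad\gamma^2\Bigl(\gamma^2-\gamma+\frac15\Bigr)\int w^4dx' .
\]
Both are negative for $\gamma=2/3$.

Set $v=-\frac23w(x')\chi(x'')$, $x''\in\R^{d-6}$. Here $0\leq\chi\leq1$, $\chi=1$ for $|x''|\leq L$, $\chi=0$ for $|x''|\geq L+1$, and the derivatives of $\chi$ are bounded uniformly in $L$. Then $\beta(v)\leq2/3$. The integrals in \eqref{eq:g} are negative for large $L$, since the transition layer contributes only $O(L^{d-7})$. These integrals and $\beta$ are continuous on $H^2\cap L_4\cap L_{d/2}$, and functions with Fourier transforms in $C_0^\infty$ are dense in this space. Approximating $v$ by such a function $W$, we complete the proof of Theorem~\ref{neg}.

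\section{Construction of a potential with a given density}

{\bf 1.} Here we show that a given collection of potentials can be completed by weak distant ones so that the total density takes a prescribed value.

\begin{proposition}\label{real}
Let $w_1,w_2,\ldots$ be an empty, finite or infinite list of potentials from $\mathcal P$ with $\sup\beta(w_i)<1$ and $\sum\|w_i\|_{L_2}^2<\infty$. Assume that $\sum|\mu_{w_i}|$ converges in $L_1(\R_+)$ and locally uniformly on $(0,\infty)$. Let $\mu$ be a continuous integrable function on $(0,\infty)$ such that
\[
\rho(k):=\mu(k)-\sum_i\mu_{w_i}(k)\geq ce^{-k},\qquad c>0 .
\]
Then there is $v\in\mathcal V$ with density $\mu$ and with the following properties.

{\rm(i)} $\|v\|_{H^s}^2\geq\sum\|w_i\|_{H^s}^2-1$ for $0\leq s\leq d$, where both sides may be infinite.

{\rm(ii)} $v\in H^s$, $s\geq0$, whenever $\sum\|w_i\|_{H^s}^2+\int\la k\ra^{2s}\rho\,dk<\infty$.

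{\rm(iii)} If the list is finite, then $v$ and all its derivatives tend to zero at infinity.

{\rm(iv)} If the list is finite, $0\leq s\leq d$ and $\int\la k\ra^{2s}\rho\,dk<\infty$, then there are $v_n\in\mathcal P$ satisfying the inequality in {\rm(i)} such that $\int\la k\ra^{2s}|\mu_{v_n}-\mu|\,dk\to0$.
\end{proposition}

For the proof, fix $\beta_1<1$ with $\beta_1>\sup\beta(w_i)$. We construct inductively $v_n\in\mathcal P$, starting from $v_0=0$, so that $\beta(v_n)<\beta_1$ and
\[
\rho_n:=\mu-\mu_{v_n}-\sum_{i>n}\mu_{w_i}\geq b_ne^{-k}\quad\text{with some }b_n>0 .
\]
Suppose that $v_{n-1}$ is known. Choose $\delta_n>0$ and a real $f_n\in C_0^\infty(0,\infty)$ such that
\[
f_n^2\leq(1-\delta_n)\rho_{n-1},\qquad\int_0^\infty(\rho_{n-1}-f_n^2)\,dk\leq2^{-n}.
\]
By \eqref{eq:quad} there is a real radial function $u$ with $\hat u\in C_0^\infty$ and $\mu_u^{(2)}=f_n^2$. Put $\varepsilon_n=\frac14\min\{\delta_nb_{n-1},2^{-n}\}$. By Theorem~\ref{dens}(b), for a large integer $M$ the function $\tilde u=M^{-1/2}u$ satisfies
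\[
\|M\mu_{\tilde u}-f_n^2\|_*\leq\varepsilon_n,\qquad\beta(\tilde u)<\beta_1,\qquad\|\tilde u\|_{C^n}\leq2^{-n}.
\]

We obtain $v_n$ by adding to $v_{n-1}$, one at a time, a translate of $w_n$ (if $w_n$ exists) and $M$ translates of $\tilde u$. By Theorem~\ref{dens}(c), if each translation is large enough, then the inequality $\beta<\beta_1$ is preserved and
\[
\|\rho_n-(\rho_{n-1}-f_n^2)\|_*\leq2\varepsilon_n .
\]
Thus $\rho_n\geq\frac12\delta_nb_{n-1}e^{-k}$, and the induction continues. It also follows that
\begin{equation}\label{eq:rho}
\int_0^\infty\rho_n\,dk\leq2^{1-n},\qquad\rho_n+\sum_{i\leq n}f_i^2\leq\rho+e^{-k}.
\end{equation}
Since $0<\phi\leq1$, we conclude that
\begin{equation}\label{eq:lim}
\Theta_{v_n}(t)\to\int_0^\infty\phi(tk^2)\mu(k)\,dk .
\end{equation}

\medskip

{\bf 2.} To pass to the limit we restrict the translations further. Let $y_1,y_2,\ldots$ be all the translated summands, in the order in which they are added, and put $Y_l=y_1+\cdots+y_l$.

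For $v\in L_2$ we have $\int\mathbb E X_v^2\,dx\leq t^2\|v\|_{L_2}^2$. Also, $|\Phi'(X)|\leq C|X|$ on bounded sets. Hence there is a function $\Gamma_i(t)\in L_2$ such that
\[
(\Gamma_i(t),y)=t^{-2}\int\mathbb E\,\Phi'(X_{Y_i})X_y\,dx,\qquad y\in L_2 .
\]
By dominated convergence, it depends continuously on $t>0$ in $L_2$. When $y_l$ is added, we require that:
\begin{enumerate}
\item[$1^\circ$] $|(y_i,y_l)_{H^s}|\leq8^{-l}$ for $i<l$ and $0\leq s\leq d+l$;
\item[$2^\circ$] $|(\Gamma_i(t),y_l)|\leq2^{-l}$ for $i<l$ and $1/l\leq t\leq l$;
\item[$3^\circ$] the $C^l$-norm of $y_l$ is at most $2^{-l}$ outside a ball $B_l$, which is disjoint from $B_1,\ldots,B_{l-1}$ and from $\{|x|\leq l\}$.
\end{enumerate}
All these conditions hold for sufficiently large translations. For $1^\circ$ and $2^\circ$ this is so because translates tend weakly to zero, uniformly on compact sets of test functions.

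By \eqref{eq:quad} and \eqref{eq:rho},
\begin{equation}\label{eq:sum}
\sum_i\|w_i\|_{H^s}^2\leq\sum_l\|y_l\|_{H^s}^2\leq\sum_i\|w_i\|_{H^s}^2+2\int_0^\infty\la2k\ra^{2s}(\rho+e^{-k})\,dk .
\end{equation}
In view of $1^\circ$, the series $v=\sum y_l$ converges in $H^s$ whenever the right-hand side is finite. This is the case for $s=0$, and (ii) follows. By $3^\circ$ the series also converges in $C^\infty$ on compact sets, and $\beta(v)\leq\beta_1$ by Fatou's lemma. Thus $v\in\mathcal V$. If the list is finite, then $\|y_l\|_{C^j}\to0$ for every $j$, and $3^\circ$ implies (iii).

Suppose that $v\in H^s$, where $0\leq s\leq d$. As $Y_l$ is a Schwartz function, its scalar product with $v$ can be computed term by term. So $1^\circ$ gives
\[
\|v\|_{H^s}^2\geq2(v,Y_l)_{H^s}-\|Y_l\|_{H^s}^2\geq\sum_{i\leq l}\|y_i\|_{H^s}^2-1 .
\]
This proves (i). If the list is finite, then for large $n$ the same inequality holds for $v_n$, and $\mu-\mu_{v_n}=\rho_n$. Now (iv) follows from \eqref{eq:rho} by dominated convergence.

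It remains to compute $\Theta_v$. Since $v_n\to v$ locally uniformly and $\Phi\geq0$, Fatou's lemma gives $\Theta_v(t)\leq\liminf\Theta_{v_n}(t)$. On the other hand, $\Phi$ is convex. Therefore, by $2^\circ$,
\[
\Theta_v(t)\geq\Theta_{Y_i}(t)+(\Gamma_i(t),v-Y_i)\geq\Theta_{Y_i}(t)-2^{-i}
\]
for all large $i$. Every $v_n$ is one of the $Y_i$, so that $\Theta_{v_n}(t)\to\Theta_v(t)$. By \eqref{eq:lim}, the density of $v$ is $\mu$. Proposition~\ref{real} is proved.

\section{Isophasal potentials}

{\bf 1.} Fix an admissible $\sigma$ and a potential $W$ from Theorem~\ref{neg}. The dilations $W_r(x)=r^2W(rx)$ belong to $\mathcal P$. They satisfy $\beta(W_r)=\beta(W)$ and $\Theta_{W_r}(t)=r^{4-d}\Theta_W(r^2t)$, so that
\begin{equation}\label{eq:sc}
\mu_{W_r}(k)=r^{3-d}\mu_W(k/r),\qquad\|W_r\|_{H^s}^2\asymp r^{4-d}(1+r)^{2s}.
\end{equation}

The function $h(k)=k^{2\sigma+1}\mu_W(k)$ is continuous, $|h(k)|\leq Ck^{2\sigma+1}e^{-k}$, and $\int_0^\infty h(k)k^{-1}dk<0$. As $q\downarrow1$, the Riemann sums $\ln q\sum_{i\in\mathbb Z}h(kq^{-i})$ converge to this integral uniformly in $k$. Hence we can fix $q>1$ and $S<\infty$ such that
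\begin{equation}\label{eq:Rie}
\sum_{i\in\mathbb Z}h(kq^{-i})\leq-2,\qquad\sum_{i\in\mathbb Z}|h(kq^{-i})|\leq S\qquad\text{for all }k>0 .
\end{equation}

Put $\delta=d-4-2\sigma$. The positivity of $\delta$ is what allows us to use a growing number of copies of $W_r$ as $r\to\infty$. Let $A>0$, let $I\leq J$ be integers (the value $J=\infty$ is allowed), and assume that $Aq^{I\delta}\geq S$. Denote by $\mathcal L(A,I,J)$ the list consisting of $n_i=[Aq^{i\delta}]$ copies of $W_{q^i}$ for each $i$ with $I\leq i\leq J$. Let $\nu=\sum n_i\mu_{W_{q^i}}$ be the sum of their densities.

\begin{lemma}\label{casc}
There is a constant $C$, independent of $A$, $I$ and $J$, such that with $E(k)=Ck^{2\sigma+1}e^{-k/2}$ we have
\begin{equation}\label{eq:nu}
k^{2\sigma+1}\nu(k)\leq A\bigl(E(kq^{-I})+E(kq^{-J})-\mathbf 1_{[q^I,q^J]}(k)\bigr).
\end{equation}
Here $E(kq^{-J})=0$ for $J=\infty$. Moreover,
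\begin{gather}
\sum n_i|\mu_{W_{q^i}}(k)|\leq CA(q^I+k)^{-2\sigma-1},\label{eq:abs}\\
\sum n_i\|W_{q^i}\|_{H^s}^2\asymp A\sum_{i=I}^Jq^{-2\sigma i}(1+q^i)^{2s}.\label{eq:Sob}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:sc},
\[
k^{2\sigma+1}\nu(k)=\sum_{i=I}^Ja_ih(kq^{-i}),\qquad a_i=n_iq^{-i\delta}\in[A-A/S,\,A].
\]
The bound on $h$ shows that, for a suitable $C$,
\[
\sum_{i\geq0}|h(kq^{-i})|\leq E(k)\ \text{ for }k\leq1,\qquad\sum_{i\leq0}|h(kq^{-i})|\leq E(k)\ \text{ for }k\geq1 .
\]
These inequalities give \eqref{eq:nu} for $k<q^I$ and for $k>q^J$. Let $q^I\leq k\leq q^J$. Replacing every $a_i$ by $A$ changes the sum by at most $A$. Extending it then to all $i\in\mathbb Z$ changes it by at most $AE(kq^{-I})+AE(kq^{-J})$. The resulting sum does not exceed $-2A$ by \eqref{eq:Rie}, which proves \eqref{eq:nu}. Estimate \eqref{eq:abs} follows from \eqref{eq:Rie} for $k\geq q^I$ and from the bound on $h$ for $k\leq q^I$. Relation \eqref{eq:Sob} follows from \eqref{eq:sc}.
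\end{proof}

The series in \eqref{eq:abs} converges locally uniformly and in $L_1$, and the sum \eqref{eq:Sob} is finite for $s=0$. So every list $\mathcal L(A,I,J)$ satisfies the assumptions of Proposition~\ref{real}.

\medskip

{\bf 2.} \emph{Proof of Theorem~\ref{A}.} For the list $\mathcal L(S,0,\infty)$, inequality \eqref{eq:nu} gives $\nu(k)\leq CSe^{-k/2}$. Put $\mu(k)=(CS+1)e^{-k/2}$. Then
\[
e^{-k/2}\leq\mu(k)-\nu(k)\leq C'\la k\ra^{-2\sigma-1}.
\]
Proposition~\ref{real} provides $v\in\mathcal V$ with density $\mu$. By (ii) and \eqref{eq:Sob}, $v\in H^s$ for $s<\sigma$. By (i) and \eqref{eq:Sob}, $v\notin H^\sigma$. Applying the same proposition to $\mu$ and the empty list, we obtain a potential $v_0$ with the same density which belongs to all $H^s$. The two potentials are isophasal by \eqref{eq:xi}. \qed

\medskip

\emph{Proof of Theorem~\ref{B}.} For $j\geq1$, choose $I_j\geq0$ such that $j^{-2}q^{I_j\delta}\geq S$, and put $J_j=I_j+j^3$. Let $\nu_j$ be the sum of the densities of the finite list $\mathcal L_j=\mathcal L(j^{-2},I_j,J_j)$. Set
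\[
\mu^j(k)=j^{-2}\Bigl(e^{-k}+k^{-2\sigma-1}\bigl(E(kq^{-I_j})+E(kq^{-J_j})\bigr)\Bigr).
\]
Then $\mu^j-\nu_j\geq j^{-2}e^{-k}$ by \eqref{eq:nu}. Since $k^{-2\sigma-1}E(k/r)=Cr^{-2\sigma-1}e^{-k/(2r)}$, we have
\begin{equation}\label{eq:muj}
\sup_k\mu^j(k)+\int_0^\infty\la k\ra^{2\sigma}\mu^j(k)\,dk\leq C'j^{-2}.
\end{equation}
On the other hand, by \eqref{eq:Sob} the sum of the squared $H^\sigma$-norms over $\mathcal L_j$ is at least $cj$, where $c>0$ does not depend on $j$.

The function $\mu=\sum_j\mu^j$ is continuous, satisfies $\int\la k\ra^{2\sigma}\mu\,dk<\infty$, and $\mu-\nu_j\geq j^{-2}e^{-k}$ for every $j$. Apply Proposition~\ref{real} to this single function $\mu$ and to each list $\mathcal L_j$. We obtain potentials $v_j$ with the common density $\mu$. By (ii) they belong to $H^\sigma$, by (iii) they vanish at infinity with all their derivatives, and by (i) we have $\|v_j\|_{H^\sigma}^2\geq cj-1$. This proves (a).

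To prove (b), apply assertion (iv) with $s=\sigma$ to $\mu^j$ and $\mathcal L_j$. It gives $u_j\in\mathcal P$ such that $\|u_j\|_{H^\sigma}^2\geq cj-1$ and $\int\la k\ra^{2\sigma}|\mu_{u_j}-\mu^j|\,dk\leq j^{-2}$. It remains to use \eqref{eq:muj}. \qed

\medskip

\emph{Proof of Theorem~\ref{C}.} Take an admissible $\sigma\leq\varepsilon/2$. Choose $I$ so negative that $q^I\leq k_0$ and $E(kq^{-I})\leq1/2$ for all $k\geq k_0$. For the list $\mathcal L(A,I,\infty)$, inequality \eqref{eq:nu} yields $\nu(k)\leq-\frac12Ak^{-2\sigma-1}$ on $[k_0,\infty)$. If $A$ is large enough, then $f-\nu\geq k^{-2\sigma-1}$ on this half-axis.

Put $\mu=f$ for $k\geq k_0$, and $\mu=\nu+f(k_0)-\nu(k_0)$ for $0<k<k_0$. This function is continuous and integrable, and $\mu-\nu\geq ce^{-k}$ for some $c>0$. Proposition~\ref{real} provides a potential with density $\mu$. \qed

\end{document}
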